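\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Limit laws for the connectivity threshold\\ of tame distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

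\begin{abstract}
Take $n$ independent points with law $\nu$ in $\R^d$. Let $M_{n,k}$ be the radius at which the geometric graph on these points becomes $k$-connected, and $L_{n,k}$ the radius at which its minimum degree reaches $k$. We prove that $M_{n,k}$ has a limit law for every doubling subanalytic density on a compact connected subanalytic set of dimension at least two without cusps. The density may vanish, jump or blow up, and the support may be singular. There is an exponent $q$ for which exactly one of two things happens. Either $nM_{n,k}^q$, centred by constants of order $\log n$, converges in distribution to the maximum of finitely many independent Gumbel variables, and $L_{n,k}=M_{n,k}$ with high probability. Or $nM_{n,k}^q$ has a nondegenerate limit without centring, and $L_{n,k}<M_{n,k}$ with probability bounded away from zero. Thus the two thresholds coincide with high probability if and only if the connectivity threshold is sharp. A finite variational problem decides between the alternatives and gives the scale parameters of the Gumbel variables.
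\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

For finite $\cX\subset\R^d$ and $r>0$, let $G(\cX,r)$ be the graph on $\cX$ in which two points are adjacent when their distance is at most $r$. Fix an integer $k\ge1$. The \emph{$k$-connectivity threshold} $M_k(\cX)$ is the least $r$ such that $G(\cX,r)$ remains connected after any $k-1$ or fewer vertices are deleted. For $k=1$ it is the length of the longest edge of a minimal spanning tree.

Let $\nu$ be a probability measure with compact support $A$. Let $\cX_n$ consist of $n$ independent points with law $\nu$, and let $\cP_n$ be a Poisson process of intensity $n\nu$. Our results are the same for both, so \emph{the sample} will mean either one, and $M_{n,k}$ denotes its threshold.

The basic question is for which $\nu$ the variable $M_{n,k}$ has a limit law, and what the law is. The known answers concern particular shapes of $A$, and densities that are continuous and bounded away from zero. The last restriction is a serious one, because $M_{n,k}$ is decided where the sample is sparsest. It excludes Dirichlet densities with parameters above one, and every polynomial density with a zero. The restriction on shapes excludes data lying on a simplicial complex or a singular variety.

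We answer the question for a class of measures containing these examples, with no need to know the individual singularities. The class is defined using subanalytic sets and functions. These include everything described by finitely many polynomial equations and inequalities, or by analytic ones on compact boxes.

\subsection{The largest $k$-nearest-neighbour link}

Call a vertex \emph{$k$-isolated} if its degree is less than $k$. The \emph{largest $k$-nearest-neighbour link} $L_{n,k}$ is the least $r$ at which the graph on the sample has no $k$-isolated vertex. (Both thresholds are set to zero if the sample has at most $k$ points.) Always $L_{n,k}\le M_{n,k}$. The geometric analogue of the hitting time theorem for Erd\H os--R\'enyi graphs is the statement
\begin{equation}\label{e:LM}
\lim_{n\to\infty}\PP[L_{n,k}=M_{n,k}]=1 .
\end{equation}
Write $B(x,r)$ for the closed ball, and put
\[
V(x,r):=\nu(B(x,r)),\qquad p_j(\lambda):=e^{-\lambda}\sum_{i<j}\lambda^i/i!,\qquad p:=p_k .
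\]
By the Mecke formula, the mean number of $k$-isolated vertices of $G(\cP_n,r)$ is
\begin{equation}\label{e:Lambda}
\Lambda(n,r):=n\int_A p(nV(x,r))\,\nu(dx).
\end{equation}
When \eqref{e:LM} holds, one may hope to read off the law of $M_{n,k}$ from this integral. We determine exactly when \eqref{e:LM} holds in our class.

\subsection{Literature review}

Dette and Henze \cite{DH} studied the limit law of $L_{n,1}$ for uniform points in a cube. Penrose \cite{P97,P99,Pbook} proved \eqref{e:LM}, and found the limit law of $M_{n,k}$, for uniform points in a cube or flat torus of dimension $d\ge2$. For continuous positive densities, laws of large numbers are known in smooth domains \cite{Pbook} and convex polytopes \cite{PYH}.

The work closest to ours is that of Penrose and Yang \cite{PY}; see also \cite{PY2} for the number of components. They take $A$ to be a $C^2$ domain or a convex polygon, with a continuous positive density $f$, and prove \eqref{e:LM}. For constant $f$ they obtain explicit limit laws for $nM_{n,k}^d$, with rates. The limit is Gumbel, except for $d=k=2$, where it is the maximum of two independent Gumbel variables. For general $f$, put $f_0=\min_Af$ and $f_1=\min_{\partial A}f$. They prove a Gumbel limit about the median if $f_1\ne(2-2/d)f_0$, and tightness in the remaining case.

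For compactly supported densities with zeros, or for singular supports of dimension at least two, we know of no earlier general limit theorem. Dettmann \cite{Det} found, in a study of self-similar examples, that non-uniformity can destroy the Poisson behaviour of the number of isolated vertices. Penrose \cite{P18} points out the lack of a characterisation of the distributions for which this behaviour holds. Certain light-tailed densities with unbounded support are treated in \cite{P98,HR,GI}; we do not consider that setting.

\subsection{Main results}

Throughout, `subanalytic' means globally subanalytic, $\cH^m$ is Hausdorff measure, and $c,C$ are positive constants that may change from line to line. We write $g\asymp h$ if $ch\le g\le Ch$.

We call $\nu$ \emph{tame} if its support $A$ is a compact connected subanalytic set of dimension $m\ge2$ and the following conditions hold.
\begin{enumerate}
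\item[(A1)] $\nu=f\,\cH^m|_A$, where on each piece of a finite subanalytic partition of $A$ the function $f$ is either zero or a finite sum of products of real powers of positive subanalytic functions.
\item[(A2)] (Doubling.) $V(x,2r)\le CV(x,r)$ for all $x\in A$ and $r>0$.
\item[(A3)] (No cusps.) For all $x\in A$ and $r\le1$, the connected component of $A\cap B(x,r)$ containing $x$ has $\cH^m$-measure at least $cr^m$.
\end{enumerate}
Condition (A3) holds if $A$ is a finite union of compact Lipschitz $m$-manifolds with boundary, for instance a polytope (convex or not) or a pure simplicial complex. Condition (A2) then holds for any $f$ bounded above and away from zero. On a Lipschitz domain it also holds for $f\asymp\prod_i|g_i|^{\gamma_i}$, where $\gamma_i\ge0$ and the $g_i\not\equiv0$ are analytic near $A$, because such functions vanish to bounded order.

Assume from now on that $\nu$ is tame. Let
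\[
E(w,r):=\{x\in A: V(x,r)\le wr^q\},
\]
where $q$ is the exponent such that $\inf_{x\in A}V(x,r)\asymp r^q$ for $r\le1$. Let $N(w,r)$ be the least number of balls of radius $r$ that cover $E(w,r)$, and set
\begin{equation}\label{e:S}
S(w):=\lim_{w'\downarrow w}\,\limsup_{r\downarrow0}\frac{\log N(w',r)}{\log(1/r)},
\qquad
\alpha:=\max_{w>0}\frac{S(w)}{w}.
\end{equation}
We show in Lemma \ref{l:S} that $q$ exists and that $S$ is a right-continuous nondecreasing step function with finitely many values, equal to $-\infty$ near zero and eventually nonnegative. So $0\le\alpha<\infty$. If $\alpha>0$, the maximum is attained at finitely many points $w_1<\dots<w_J$.

\begin{theorem}[Weak limit when $\alpha>0$]\label{t:sharp}
Suppose $\nu$ is tame and $\alpha>0$. For large $n$ choose $r_n$ with $\Lambda(n,r_n)=1$, and put $a_n:=nr_n^q$. Then $a_n\sim(\alpha/q)\log n$, and \eqref{e:LM} holds. Moreover there are $c_1,\dots,c_J\ge0$ with sum $1$ such that
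\begin{equation}\label{e:main}
\lim_{n\to\infty}\PP[nM_{n,k}^q-a_n\le\beta]=\exp\Big(-\sum_{i=1}^Jc_ie^{-w_i\beta}\Big),\qquad\beta\in\R .
\end{equation}
\end{theorem}

The weight $c_i$ is the limiting contribution to $\Lambda(n,r_n)$ of those $x$ for which $V(x,r_n)/r_n^q$ is close to $w_i$. The law in \eqref{e:main} is that of the maximum of independent Gumbel variables, one of scale $1/w_i$ for each $i$ with $c_i>0$.

\begin{theorem}[Weak limit when $\alpha=0$]\label{t:coarse}
Suppose $\nu$ is tame and $\alpha=0$. Then $n^{1/q}(L_{n,k},M_{n,k})$ converges in distribution to a pair $(L_\infty,M_\infty)$ with $0<L_\infty\le M_\infty<\infty$ almost surely. The law of $M_\infty$ has unbounded support, and $\PP[L_\infty<M_\infty]>0$.
\end{theorem}

The two theorems together give the following characterisation.

\begin{corollary}
For tame $\nu$ and any $k$, the following are equivalent: (a) $\alpha>0$; (b) \eqref{e:LM} holds; (c) $M_{n,k}/b_n\to1$ in probability for some constants $b_n$.
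\end{corollary}

\begin{remark}
Let $\theta_d$ be the volume of the unit ball.
\begin{enumerate}[i)]
\item For a positive analytic density on a domain with analytic boundary, $q=d$, and $S$ can jump only at $\theta_df_1/2$ (to $d-1$) and at $\theta_df_0$ (to $d$). This gives the known constant $\theta_d\alpha/q=\max(1/f_0,(2-2/d)/f_1)$. For such data Theorem \ref{t:sharp} also gives convergence in the case $f_1=(2-2/d)f_0$, left open in \cite{PY}.

\item A single zero of the density can produce either alternative. On the unit disc, the density proportional to $x^2+y^2$ has $q=4$ and $\alpha=0$. The density $c(x^4+y^2)$ also has $q=4$, but away from the boundary
\[
V((x,y),r)=c\pi\big(r^2(x^4+y^2)+(1+6x^2)r^4/4+r^6/8\big).
\]
So $S(w)=1/2$ for $w\ge w_1=c\pi/4$. For $k=1$ and $T:=w_1nr^4\asymp\log n$, integration gives $\Lambda(n,r)\sim Cn^{1/8}T^{-7/8}e^{-T}$. Hence
\[
(c\pi/4)\,nM_{n,1}^4-\tfrac18\log n+\tfrac78\log\log n
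\]
converges in distribution to a translate of the standard Gumbel law.

\item For the Dirichlet density proportional to $\prod_{i=0}^dx_i^{\gamma_i}$ on the $d$-simplex, with all $\gamma_i>0$, we have $V(x,r)\asymp r^d\prod_i(x_i+r)^{\gamma_i}$. So $q=d+\sum_i\gamma_i-\min_i\gamma_i$ and $\alpha=0$. For the density proportional to $(1-|x|^2)^\gamma$ on the ball, with $\gamma>0$, we have $q=d+\gamma$, $\alpha>0$ and $J=1$.

\item Any number of components can occur in \eqref{e:main}. Take $A=[0,1]^d$ and $k=d$. For $1\le i\le d$ choose a small cube that meets an $i$-dimensional face of $A$ in an $i$-dimensional set and meets no face of lower dimension, these cubes being disjoint. Let $f=ci2^{d-i}$ on the $i$th cube and $f=c2^d$ elsewhere. With $t=nr^d$, the $i$th face contributes an amount of order $(te^{-c\theta_dt}/r)^i$ to $\Lambda$. So $J=d$, and every $c_i$ is positive.

\item We obtain no rates of convergence. Our class does not contain that of \cite{PY}, where the boundary is only $C^2$ and the density only continuous. We make no claim when (A2) or (A3) fails. These conditions are used, among other things, to prevent $\nu$ from behaving like a measure on a curve.
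\end{enumerate}
\end{remark}

Here is the heuristic behind the theorems. About $r^{-S(w)}$ disjoint balls of radius $r$ have mass at most $wr^q$. A ball of that mass holds a $k$-isolated vertex with probability roughly $\exp(-wnr^q)$. If $\alpha>0$, the last such vertex should therefore vanish when $nr^q\approx\alpha\log(1/r)$. If $\alpha=0$, a bounded number of balls decide the matter.

The main difficulty is \eqref{e:LM}. We must show that cutting off a cluster is less likely than cutting off a point, without knowing what $\nu$ looks like locally. The proofs in \cite{P97,Pbook,PY} use volume estimates near a flat or smooth boundary, which are not available here. We use three observations in their place. First, outside a bounded number of balls of radius $r$, the relevant blow-ups of $\nu$ are nearly invariant along a line. (That repetition forces symmetry is familiar from dimension reduction and cone splitting; see \cite{CN}.) Second, for any measure invariant along a line, the one-dimensional Brunn--Minkowski inequality shows that a point is strictly the cheapest set to isolate. Third, clusters too small to be seen in the blow-up can be controlled by a packing argument, provided their size is measured by $\nu(B(x,r)\triangle B(y,r))$ and not by $|x-y|$.

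Section 2 contains the geometry. Section 3 treats the $k$-isolated vertices, and Section 4 rules out other obstructions to $k$-connectivity. Theorems \ref{t:sharp} and \ref{t:coarse} are proved in Sections 5 and 6.

\section{Geometrical preliminaries}

For $\Gamma\subset\R^d$ put $\Gamma^{(s)}:=\{x\in A:\dist(x,\Gamma)\le s\}$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Definable sets and integrals}

\emph{Definable} means definable in the o-minimal structure $\R_{\rm an,exp}$, generated by the subanalytic sets and the exponential function \cite{DMM}. \emph{Power-definable} refers to the smaller structure generated by the subanalytic sets and all real power functions \cite{Mil}. We use the following published facts.
\begin{enumerate}
\item[(O1)] In either structure, the sets in a definable family have a bounded number of connected components, and the components form a definable family. Cell decomposition and definable choice hold. A definable function of one variable is piecewise $C^1$ and monotone \cite{vdD}.
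\item[(O2)] For a definable family of sets of dimension at most $j$ there is $C$ such that, for $\delta\le1$, the part of any member in any ball of radius $s$ is covered by $C\delta^{-j}$ balls of radius $\delta s$ \cite[Chapter 5]{YC}. In particular $\cH^m(A\cap B(x,s))\le Cs^m$.
\item[(O3)] If $h(\theta,r)\ge0$ is power-definable, then for each $\theta$ either $h(\theta,r)=0$ for small $r>0$, or $h(\theta,r)\sim c(\theta)r^{a(\theta)}$ as $r\downarrow0$ with $c(\theta)>0$. The exponent $a(\theta)$ takes finitely many values \cite[Proposition 5.2]{Mil}.
\item[(O4)] If $(Z_\theta)$ is a subanalytic family of sets, then $\theta\mapsto\nu(Z_\theta)$ is definable \cite[Theorem 2.4]{CCRS}; see \cite{CLR} for rational powers.
\end{enumerate}
For (O4), and below, we use a standard decomposition. Up to a set of dimension less than $m$, the set $A$ is a finite disjoint union of sets $A_i=\varphi_i(U_i)$. Here $U_i\subset\R^m$ is open and connected, and $\varphi_i$ is a subanalytic, analytic map with bounded derivative, inverse to a coordinate projection $\pi_i$. To obtain it, partition the regular points of $A$ according to the coordinate $m$-plane onto which the tangent plane projects with largest Jacobian, and apply analytic cell decomposition.

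A sphere of positive $\nu$-measure must contain a whole $A_i$, by analyticity. So all spheres of small radius are $\nu$-null.

Integrals such as \eqref{e:Lambda} are not covered by (O4). For these we need the following lemma. Its proof is Rosenlicht's method of asymptotic integration \cite{Ros}, carried out with parameters; we include it for completeness.

\begin{lemma}\label{l:int}
Let $g:\R^a\times\R^b\to[0,\infty]$ be definable and $I(\theta):=\int g(\theta,y)\,dy$. For each $\eps\in(0,1)$ there is a definable $\tilde I$ with $e^{-\eps}I\le\tilde I\le e^{\eps}I$. In particular, if $a=1$ and $I$ is bounded near infinity, then $I$ has a limit there. The same holds for integrals with respect to $\nu$ or its powers.
\end{lemma}

\begin{proof}
The last two assertions follow from the first, using (O1) and the maps $\varphi_i$. By Tonelli's theorem and induction we may take $b=1$. The $\theta$ for which $g(\theta,\cdot)=\infty$ on an interval form a definable set, so we may take $g$ finite.

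It suffices to find finitely many definable functions $P_i(\theta,y)$ such that, for every $\theta$, all but finitely many $y$ with $g(\theta,y)>0$ satisfy $|\partial_yP_i-g|\le\eps g/2$ for some $i$. Indeed, cell decomposition then splits $\{y:g(\theta,y)>0\}$ into boundedly many points and intervals, with one $P_i$ working on each interval. We let $\tilde I$ be the sum of the increments of these functions.

Suppose no finite list works. By the compactness theorem, some elementary extension contains $(\theta,y)$ with the following properties: $g(\theta,y)>0$; every definable $P$ fails at $(\theta,y)$; and $y$ is not in the definable closure $K$ of $\R$ and $\theta$. Let $K'$ be the definable closure of $K\cup\{y\}$. Each element of $K'$ is $h(y)$ for a $K$-definable function $h$, which is unique and $C^1$ on a sufficiently small $K$-definable interval about $y$. Thus $h(y)\mapsto h'(y)$ is a derivation of $K'$.

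Write $h^\dagger=h'/h$, and write $h_1\sim h_2$ if $h_1/h_2-1$ is infinitesimal. Let $v$ be the valuation whose ring consists of the finite elements. We shall find $P\in K'$ with $P'\sim g:=g(\theta,y)$, which is a contradiction.

Call $h\ne0$ \emph{new} if $v(h)\notin v(K^\times)$; in that case $h'\neq0$. We claim that
\begin{equation}\label{e:hop}
u'/h^\dagger\ \text{ is infinitesimal whenever $u$ is finite and $h$ is new.}
\end{equation}
Otherwise $|u|\le C$ and $|h^\dagger|\le C|u'|$ for a real $C$. These inequalities then hold on a $K$-definable interval about $y$ on which $u$ is monotone and $h\ne0$. On that interval $\log|h|$ varies by at most $2C^2$. So $v(h)=v(h(y_0))$ for any $y_0\in K$ in the interval, and $h$ is not new. This proves \eqref{e:hop}.

Definable functions are piecewise compositions of subanalytic functions, $\exp$ and $\log$ \cite{DMM}. Hence $g$ lies in a field $F\subset K'$ obtained by closing $K\cup\{y,u_1,\dots,u_l\}$ under subanalytic functions, where each $u_i$ is the exponential or logarithm of an element generated by its predecessors. Discard redundant $u_i$; the chain rule then shows that $F$ is closed under the derivation. By the valuation inequality \cite{DMM,vdD2}, the $\mathbb Q$-vector space $v(F^\times)/v(K^\times)$ has dimension at most $l+1$.

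New elements $h_i\in F$ with distinct $v(h_i^\dagger)$ are linearly independent in this space. For if $\prod h_i^{n_i}=\kappa u$ with integers $n_i$ not all zero, $\kappa\in K$ and $v(u)=0$, then $u^\dagger=\sum n_ih_i^\dagger$ has the valuation of some $h_i^\dagger$, contrary to \eqref{e:hop}. So $v(h^\dagger)$ takes finitely many values on the new elements of $F$.

If $g$ is not new, then $g\sim\kappa$ for some $\kappa\in K$, and we take $P=\kappa y$. Otherwise choose a new $h\in F$ with $v(h^\dagger)$ maximal, and put $z=g/h^\dagger$. If $z$ is not new, then $z\sim\kappa\in K$, and we take $P=\kappa\log|h|$. If $z$ is new, then $u:=h^\dagger/z^\dagger$ is finite, so $u^\dagger/z^\dagger=u'/h^\dagger$ is infinitesimal. Then $P=zu$ satisfies $P'=zu(z^\dagger+u^\dagger)\sim zh^\dagger=g$.
\end{proof}

\subsection{The mass of small balls}

The first lemma is the usual porosity estimate for doubling measures.

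\begin{lemma}\label{l:thin}
For a definable family of sets $\Gamma\subset\R^d$ of dimension less than $m$, there are $C,\eta>0$ such that
\[
\nu\big(B(x,r)\cap\Gamma^{(\delta r)}\big)\le C\delta^\eta V(x,r),\qquad x\in A,\quad r,\delta\in(0,1].
\]
\end{lemma}

\begin{proof}
Let $z\in A$ and $s\le1$. By (O2), $\cH^m(B(z,s/2)\cap\Gamma^{(2\lambda s)})\le C\lambda s^m$. So by (A3) we can fix $\lambda\le1/4$ such that there is always $z'\in A\cap B(z,s/2)$ with $\dist(z',\Gamma)>2\lambda s$.

Put $s_i=\lambda^ir$ and $T_i=B(x,r+s_i)\cap\Gamma^{(s_i)}$. Let $z$ run over a maximal $2s_i$-separated subset of $T_{i+1}$, and choose $z'$ as above with $s=s_i$. The sets $A\cap B(z',\lambda s_i)$ are disjoint and lie in $T_i\setminus T_{i+1}$. By (A2), each has mass at least $cV(z,2s_i)$. Hence $\nu(T_{i+1})\le C\nu(T_i\setminus T_{i+1})$, and $\nu(T_i)$ decays geometrically from $\nu(T_0)\le CV(x,r)$.
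\end{proof}

\begin{lemma}\label{l:S}
\begin{enumerate}[(i)]
\item There is $q>0$ with $\inf_{x\in A}V(x,r)\asymp r^q$ for $r\le1$.
\item The function $S$ in \eqref{e:S} takes finitely many values, and is unchanged if $\limsup$ is replaced by $\liminf$.
\item If $\alpha=0$, then $N(w,r)\le Cw^C$ for all $w\ge1$ and $r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\BB$ be the unit ball of $\R^m$. Let $f_i$ be the product of $f\circ\varphi_i$ and the Jacobian of $\varphi_i$. For $x\in A$, $r\le1$ and $u\in\BB$ set
\[
F_{x,r}(u):=r^m\sum_if_i(\pi_ix+ru)\,\1\{\pi_ix+ru\in U_i,\ \varphi_i(\pi_ix+ru)\in B(x,r)\}.
\]
This family is power-definable, and $\int_\BB F_{x,r}=V(x,r)$. For any definable family of sets $T\subset\BB$ there are $C,\eta>0$ such that
\begin{equation}\label{e:T}
\int_TF_{x,r}\le C\delta^\eta V(x,r)\quad\text{whenever $T$ contains no ball of radius $\delta$.}
\end{equation}
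To see this, let $z\in A_i$ with $\pi_iz\in\pi_ix+rT$. A segment of length at most $\delta r$ joins $\pi_iz$ to $\pi_ix+r\partial T$. Follow it until it ends or leaves $U_i$. As $\varphi_i$ has bounded derivative, $z$ is within $C\delta r$ of
\[
(\overline{A_i}\setminus A_i)\cup\varphi_i\big(U_i\cap(\pi_ix+r\partial T)\big).
\]
This set has dimension less than $m$, so Lemma \ref{l:thin} gives \eqref{e:T}.

(i) Choose $\delta_0$ so that $C\delta_0^\eta\le1/2$ in \eqref{e:T} for the family of sets $\{F_{x,r}\ge\lambda\}$. Let $V^\flat(x,r)$ be the supremum of those $\lambda$ for which this set contains a ball of radius $\delta_0$. Clearly $V\ge cV^\flat$. For $\lambda>V^\flat$ we have $V\le\lambda|\BB|+V/2$. So $V\asymp V^\flat$, and $V^\flat$ is power-definable. By (A2), $\inf_xV^\flat(x,r)$ is positive, and it tends to zero with $r$. Now apply (O3).

(ii) Let $Z_\theta(r)\subset A$ be any power-definable family. We first show that the number of $r$-balls needed to cover $Z_\theta(r)$ is either eventually zero or $r^{-\sigma(\theta)+o(1)}$, where $\sigma$ takes finitely many values. This number is comparable to $r^{-d}$ times the volume $\upsilon$ of the $r$-neighbourhood of $Z_\theta(r)$ in $\R^d$.

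For a function $0\le g\le C$ on a bounded interval, put $\mathsf Ig:=\sup_\lambda\lambda|\{g\ge\lambda\}|$. For $\rho\le1/2$,
\[
\mathsf Ig\le\int g\le C\rho+C\log(1/\rho)\,\mathsf Ig .
\]
The operation $\mathsf I$ preserves power-definability in families, because the sets $\{g\ge\lambda\}$ are unions of boundedly many intervals. Apply it in each coordinate in turn to the indicator of the neighbourhood, with $\rho=r^{d+1}$. This gives a power-definable $h(\theta,r)$ with $h\le\upsilon\le C\log^d(1/r)(h+r^{d+1})$. Since $\upsilon=0$ or $\upsilon\ge cr^d$, our assertion follows from (O3).

Now let $\theta=(x',r',\delta,w'')$. Define $Z_\theta(r)$ to be the set of $x\in A$ such that $V^\flat(x,r)\le w''r^q$ and
\[
\{u\in\BB:|r^{-q}F_{x,r}(u)-(r')^{-q}F_{x',r'}(u)|>\delta\}\ \text{ contains no ball of radius }\delta .
\]
Let $\Sigma$ be the finite set of exponents of this one family, together with $-\infty$.

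Fix $w<w'$. The set $\mathcal F:=\{r^{-q}F_{x,r}:r\le1,\ x\in E(w,r)\}$ is totally bounded in $L^1(\BB)$. Indeed, for $F\in\mathcal F$ we have $|\{F\ge\lambda\}|\le w/\lambda$, so $\mathcal F$ is uniformly integrable by \eqref{e:T}. Also, by (O2) applied to its boundary, each set $\{F\ge\lambda\}$ differs in volume by at most $Cs$ from a union of cubes of the grid of mesh $s$.

Choose $w''$ so that $V^\flat(x,r)\le w''r^q$ on $E(w,r)$. Given $\delta$, choose finitely many members $(r')^{-q}F_{x',r'}$ of $\mathcal F$ such that every member is at $L^1$-distance less than $|\BB|\delta^{m+1}$ from one of them. The corresponding sets $Z_\theta(r)$ cover $E(w,r)$ for every $r\le1$. By \eqref{e:T}, each of their points satisfies $r^{-q}V(x,r)\le w+|\BB|\delta+C\delta^\eta w''$. So for small $\delta$ they lie in $E(w',r)$. Consequently, for some $\sigma\in\Sigma$,
\[
\limsup_{r\downarrow0}\frac{\log N(w,r)}{\log(1/r)}\le\sigma\le\liminf_{r\downarrow0}\frac{\log N(w',r)}{\log(1/r)} .
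\]
As $\Sigma$ is finite and does not depend on $w,w'$, this proves (ii).

(iii) Let $r\,h(w,r)$ be the largest diameter of a component of $\{x\in A:V^\flat(x,r)\le wr^q\}$, or zero if this set is empty. Then $h$ is power-definable, and $h(w,r)\le2N(Cw,r)\le r^{-o(1)}$ because $\alpha=0$. By (O3), $\sup_{r\le1}h(w,r)$ is finite for each $w$. It is a nondecreasing power-definable function of $w$, so it is at most $Cw^C$ for $w\ge1$. The number of components is bounded by (O1), and (iii) follows.
\end{proof}

We fix $v_0>0$ such that $V(x,r)\ge v_0r^q$ for all $x\in A$ and $r\le1$.

\subsection{Measures invariant along a line}

A \emph{chain} in a set $Y\subset\R^d$ is a finite sequence of points of $Y$ with consecutive distances strictly less than $1$. A point of $Y$ is \emph{lonely} if no other point of $Y$ is at distance less than $1$ from it.

\begin{lemma}\label{l:line}
Let $\mu\ne0$ be a Radon measure on $\R^d$ with support $\Omega$, invariant under all translations parallel to a unit vector $e$. Suppose that
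\begin{enumerate}[(a)]
\item $\inf_{z\in\Omega}\mu(B(z,s))>0$ for each $s>0$;
\item for each $z\in\Omega$ and $s>0$, some compact connected subset of $\Omega$ contains both $z$ and a point at distance at least $s$ from the line $z+\R e$.
\end{enumerate}
Let $Y\subset\Omega$ be closed, with
\begin{equation}\label{e:budget}
\mu(\Omega\setminus Y)\le\inf_{z\in\Omega}\mu(B(z,1)).
\end{equation}
Then $Y$ has at most one lonely point. Moreover, two points of $Y$ that are not lonely, and are joined by a chain in $\Omega$, are joined by a chain in $Y$.
\end{lemma}

\begin{proof}
Chains divide $Y$ into closed equivalence classes. Let $K$ be a finite union of bounded classes. We show that $K$ has at most one point.

The set $O:=\{z:0<\dist(z,K)<1\}$ is disjoint from $Y$. Write $\mu$ as the product of a measure $\mu'$ on $e^\perp$ and Lebesgue measure on $\R e$, and let $l_u:=u+\R e$ for $u\in e^\perp$. For every $y\in K$ and every $u$,
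\begin{equation}\label{e:chord}
|l_u\cap O|\ge|l_u\cap B(y,1)| .
\end{equation}
If $l_u$ misses $K$, this holds because $O$ contains the open chord. If $l_u$ meets $K$, then $O$ contains the open unit intervals just beyond the two extreme points of $l_u\cap K$, so the left side is at least $2$.

Suppose $y\ne y'$ lie in $K$, with projections $u_0,u_0'$ onto $e^\perp$. If $u_0\ne u_0'$, then for $u$ near $u_0'$ the chord of $B(y',1)$ is longer than that of $B(y,1)$, so \eqref{e:chord} is strict. If $u_0=u_0'$, then for $0<|u-u_0|<1$ the two chords are distinct translates of an interval of length less than $2$, so \eqref{e:chord} is again strict. In both cases these $u$ have positive $\mu'$-measure; in the second case this follows from (b). Integration gives $\mu(O)>\mu(B(y,1))$, contrary to \eqref{e:budget}.

Thus there is at most one lonely point, and every other point has an unbounded class.

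Since $\mu(\Omega\setminus Y)<\infty$, condition (a) implies that
\begin{equation}\label{e:far}
\dist(z,Y)\to0\quad\text{as }|z|\to\infty,\ z\in\Omega .
\end{equation}
Choose $s$ such that $\dist(z,Y)<1/4$ on $\Omega_s:=\{z\in\Omega:|z|\ge s\}$. For $z\in\Omega_s$ let $[z]$ be the class of the points of $Y$ within $1/4$ of $z$. It is constant on connected subsets of $\Omega_s$.

We claim that $[z]=[z+Te]$ for all large $T$. If $\langle z,e\rangle\ge0$, the ray $z+\R_+e$ lies in $\Omega_s$ and there is nothing to prove. Otherwise $[z]=[z-Te]$. By (b), take a compact connected $\Gamma\subset\Omega$ containing $z$ and a point $z'$ with $\dist(z',\R e)\ge s$. For large $T$ the connected set $(\Gamma-Te)\cup(z'+\R e)\cup(\Gamma+Te)$ lies in $\Omega_s$, and the claim follows.

Finally let $y,y'$ be as in the statement. Their classes are unbounded, so we may replace them by equivalent points in $\Omega_s$. Translate a chain in $\Omega$ from $y$ to $y'$ by $Te$. By \eqref{e:far}, for large $T$ the nearest points of $Y$ also form a chain. Hence $[y]=[y+Te]=[y'+Te]=[y']$.
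\end{proof}

\section{Poisson approximation for the $k$-isolated vertices}

In Sections 3--5 we assume $\alpha>0$, and write $\ell:=\log(1/r)$ and $R:=10d$. For small $r$ the function $\Lambda(n,r)$ is continuous and nonincreasing in $r$. It tends to $n$ as $r\downarrow0$, and to zero as $n\to\infty$ for fixed $r$. So $r_n$ exists for large $n$. Put
\[
r_n(\beta):=\big((a_n+\beta)/n\big)^{1/q}.
\]

\begin{proposition}[Convergence of the mean]\label{p:mean}
We have $a_n\sim(\alpha/q)\log n$. There are $c_i\ge0$ with sum $1$ such that, for each $\beta$,
\[
\Lambda(n,r_n(\beta))\to\lambda(\beta):=\sum_{i=1}^Jc_ie^{-w_i\beta}.
\]
The limit is the same if the first argument of $\Lambda$ is replaced by $n-n^{3/4}$.
\end{proposition}

\begin{proof}
Put $W_r(x):=r^{-q}V(x,r)$ and, for $I\subset(0,\infty)$,
\[
\Phi_I(t,r):=tr^{-q}\int\1\{W_r\in I\}\,p(tW_r)\,d\nu,\qquad\Phi:=\Phi_{(0,\infty)} .
\]
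Then $\Lambda(n,r)=\Phi(nr^q,r)$. By (A2), $r^{-q}\nu(E(w,r))\le CwN(w,r)$. In the other direction, if $x\in E(w,(1+\delta)r)$ then $A\cap B(x,\delta r)\subset E((1+\delta)^qw,r)$. So for $\delta\le1$,
\[
r^{-q}\nu\big(E((1+\delta)^qw,r)\big)\ge v_0\delta^qN(w,(1+\delta)r).
\]
By Lemma \ref{l:S}(ii), $\ell^{-1}\log(r^{-q}\nu(E(w,r)))\to S(w)$ at every continuity point of $S$.

Suppose $r\to0$ and $t/\ell\to a>0$. We have $p(tw)=r^{aw+o(1)}$, and the range $W_r>w$ contributes at most $r^{aw-q+o(1)}$ to $\Phi$. Take $w$ large and cut the remaining range into short intervals. This gives
\begin{equation}\label{e:laplace}
\frac{\log\Phi}{\ell}\to\sup_{w>0}(S(w)-aw),\qquad
\limsup\frac{\log\Phi_I}{\ell}\le\sup_{w\in I}(S(w)-aw)\quad\text{for closed }I .
\end{equation}
The first limit has the sign of $\alpha-a$. Also $\lambda p(\lambda)$ is strictly decreasing for $\lambda\ge k$, so $\Phi(t,r)$ is strictly decreasing in $t\ge k/v_0$. Hence for small $r$ there is a unique $t^*=t^*(r)\ge k/v_0$ with $\Phi(t^*,r)=1$, and $t^*\sim\alpha\ell$. Applying \eqref{e:laplace} at the radii with $nr^q=(a/q)\log n$, and using the monotonicity of $\Lambda$ in $r$, gives $a_n\sim(\alpha/q)\log n$. In particular $a_n=t^*(r_n)$.

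Let $I_1,\dots,I_J$ be disjoint compact intervals centred at $w_1,\dots,w_J$, and put $c_i(r):=\Phi_{I_i}(t^*,r)$. By \eqref{e:laplace} with $a=\alpha$, the values of $W_r$ outside any fixed neighbourhood of $\{w_1,\dots,w_J\}$ contribute $o(1)$ to $\Phi(t^*+\beta,r)$. Moreover $p((t^*+\beta)w)/p(t^*w)\to e^{-w\beta}$, locally uniformly in $w>0$ and $\beta$. Therefore $\sum_ic_i(r)\to1$ and, locally uniformly in $\beta$,
\begin{equation}\label{e:window}
\Phi_{I_i}(t^*+\beta,r)=c_i(r)e^{-w_i\beta}+o(1),\qquad
\Phi(t^*+\beta,r)=\sum_ic_i(r)e^{-w_i\beta}+o(1).
\end{equation}

It remains to rule out oscillation of $c_i(r)$ and $t^*(r)$. Let $\eps\in(0,1)$. By (O4) and Lemma \ref{l:int} there are definable $\tilde\Phi,\tilde\Phi_i$ within a factor $e^\eps$ of $\Phi,\Phi_{I_i}$. The function $\tilde t(r):=\sup\{t:\tilde\Phi(t,r)\ge1\}$ is definable. By \eqref{e:window} and monotonicity, $|\tilde t-t^*|\le2\eps/w_1$ for small $r$. So $\tilde\Phi_i(\tilde t(r),r)$ is a bounded definable function, within $C\eps$ of $c_i(r)$ for small $r$. It has a limit by (O1). Since $\eps$ is arbitrary, $c_i(r)$ has a limit $c_i$.

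The definable function $r\tilde t'(r)$ has a limit too, and this is $-\alpha$ by l'H\^opital's rule. Letting $\eps\downarrow0$, we find that $t^*(r')-t^*(r)\to0$ whenever $r\to0$ and $r'/r\to1$. Thus $nr_n(\beta)^q=t^*(r_n)+\beta=t^*(r_n(\beta))+\beta+o(1)$. Both limits in the statement now follow from \eqref{e:window}, as $n^{3/4}r_n(\beta)^q\to0$.
\end{proof}

The hypothesis of the next result is verified in Section 4.

\begin{proposition}[Poisson approximation]\label{p:poisson}
Fix $\beta$ and let $r=r_n(\beta)$. Suppose that, with probability tending to one, no two $k$-isolated vertices of $G(\cP_n,r)$ are within distance $Rr$. Then for both samples the number of $k$-isolated vertices converges in distribution to a Poisson variable with mean $\lambda(\beta)$.
\end{proposition}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $r$, and let $\xi_Q$ count the $k$-isolated vertices of $G(\cP_n,r)$ in $Q$. A set of diameter $r$ contains at most $k$ such vertices, so $\xi_Q\le C$. By (A2),
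\[
\max_Q\EE\xi_Q\le C\sup\{\lambda p(\lambda):\lambda\ge v_0nr^q\}\to0 .
\]
Let $\mathsf B_Q$ be the event that some $k$-isolated vertex in $Q$ has another within distance $Rr$. These events split into a bounded number of families, each consisting of independent events. Their union has probability tending to zero, so $\sum_Q\PP[\mathsf B_Q]\to0$. In particular $\sum_Q\PP[\xi_Q\ge1]\to\lambda(\beta)$.

The variable $\xi_Q$ is independent of the collection of $\xi_{Q'}$ with $\dist(Q,Q')>2r$. By \cite[Theorem 1]{AGG}, the total variation distance between $\sum_Q\1\{\xi_Q\ge1\}$ and the Poisson law with the same mean is at most a constant times
\[
\sum_{\dist(Q,Q')\le2r}\Big(\EE\xi_Q\,\EE\xi_{Q'}+\1\{Q\ne Q'\}\PP[\xi_Q\xi_{Q'}\ge1]\Big)
\le C\Lambda(n,r)\max_Q\EE\xi_Q+C\sum_Q\PP[\mathsf B_Q].
\]
This tends to zero, which proves the result for $\cP_n$.

For $\cX_n$, put $n^\pm=n\pm n^{3/4}$. Couple Poisson processes $\cP_{n^-}\subset\cP_n\subset\cP_{n^+}$ with $\cX_n$ so that $\cP_{n^-}\subset\cX_n\subset\cP_{n^+}$ with probability tending to one. Call the points of $\cP_{n^+}\setminus\cP_{n^-}$ extra. The mean number of extra points with fewer than $k$ neighbours in $\cP_{n^-}$ is $2n^{3/4}\Lambda(n^-,r)/n^-\to0$. The mean number of $k$-isolated vertices of $G(\cP_{n^-},r)$ with an extra neighbour is at most
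\[
2n^{3/4}\int n^-V(x,r)\,p(n^-V(x,r))\,\nu(dx)\le2n^{3/4}\big(wr^q\Lambda(n^-,r)+Ce^{-wnr^q/2}\big),
\]
which tends to zero for a large fixed $w$. So with probability tending to one, $\cP_n$ and $\cX_n$ have the same $k$-isolated vertices.
\end{proof}

\section{Relating $L_{n,k}$ to $M_{n,k}$}

Fix $\beta$. In statements about the sample we take $r=r_n(\beta)$ and $t:=nr^q$. Thus $t\sim\alpha\ell$ and $\Lambda(n,r)$ is bounded. Our aim is the following result.

\begin{proposition}\label{p:LM}
With probability tending to one, both of the following hold.
\begin{enumerate}[(i)]
\item No two $k$-isolated vertices of the graph with radius $r$ are within distance $Rr$.
\item If $r\le L_{n,k}\le2r$, then $M_{n,k}=L_{n,k}$.
\end{enumerate}
\end{proposition}

We use an elementary bound, valid for $\cP_n$, $\cX_n$ and $\cX_{n-2}$ and any fixed $j$. If $U,U'$ are disjoint and $\nu(U\cup U')\le1/2$, then
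\begin{equation}\label{e:few}
\PP[\text{$U$ and $U'$ each contain fewer than $j$ points}]\le Cp_j(n\nu(U))\,p_j(n\nu(U')).
\end{equation}
For the binomial samples this follows from the multinomial formula and $1-u\le e^{-u}$. The sets to which we apply it have mass tending to zero uniformly, since $\nu$ has no atoms.

\subsection{Small separating sets}

For small $r$, the function $\Delta(x,y):=\nu(B(x,r)\triangle B(y,r))$ is a continuous pseudometric on $A$. For $\eps\in(0,1/4]$ and $u\ge0$ put
\[
D(x,u):=\{z\in A\cap B(x,\eps r):\Delta(x,z)\le u\}.
\]

\begin{lemma}\label{l:pack}
For any $w,\kappa>0$ there are $\eps\in(0,1/4]$ and $C$ such that, for all small $r$ and all $u>0$, the set $\{x\in E(w,r):\nu(D(x,u))>\kappa u\}$ is covered by $C$ balls of radius $r$.
\end{lemma}

\begin{proof}
By (O4) and Lemma \ref{l:int} there is a definable function $\tilde I(x,r,\eps,u)$ lying between $\nu(D(x,u))$ and $2\nu(D(x,u))$. Let $Z:=\{x\in E(w,r):\tilde I>\kappa u\}$. By (O1), it suffices to show that for small $\eps$ each component of $Z$ has diameter at most $2r$.

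Suppose a component contains $x,y$ with $|x-y|>2r$. Then $\Delta(x,y)\ge2v_0r^q$. By connectedness, for each $a\in[0,v_0r^q]$ there is $x_a\in Z$ with $\Delta(x,x_a)=a$, and necessarily $|x-x_a|\le2r$. Choose $x_a$ definably in $a$ and all the other parameters, including $\eps$. Then $\Gamma:=\{x_a:0\le a\le v_0r^q\}$ belongs to a fixed definable family of sets of dimension at most $1<m$.

The sets $D(x_a,u)$ with $a=0,3u,6u,\dots$ are disjoint, by the triangle inequality. There are at least $v_0r^q/(3u)$ of them, each has mass at least $\kappa u/2$, and all lie in $B(x,3r)\cap\Gamma^{(\eps r)}$. By Lemma \ref{l:thin} and (A2),
\[
\kappa v_0r^q/6\le C\eps^\eta wr^q .
\]
This is false for small $\eps$.
\end{proof}

An ordered pair $(x,y)$ of distinct sample points is called \emph{$\eps$-tight} if $|x-y|\le\eps r$, $V(x,r)\le V(y,r)$, and each of the disjoint sets
\[
B(x,r)\setminus D(x,\Delta(x,y)),\qquad B(y,r)\setminus B(x,r)
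\]
contains fewer than $k$ sample points. Neither set contains $x$ or $y$, and the second has mass at least $\Delta(x,y)/2$.

\begin{lemma}\label{l:tight}
There is $C$ such that for each $\kappa\in(0,1/10)$ there is $\eps\in(0,1/4]$ with
\[
\limsup_{n\to\infty}\PP[\text{there is an $\eps$-tight pair}]\le C\kappa .
\]
\end{lemma}

\begin{proof}
Let $w$ be a large constant, and take $\eps$ from Lemma \ref{l:pack}. Call $x$ \emph{good} if $x\in E(w,r)$ and $n\nu(D(x,2^i/n))\le\kappa2^i$ for all integers $i\ge0$. On $E(w,r)$ this inequality is automatic once $\kappa2^i\ge wt$. So the points of $E(w,r)$ that are not good lie in $O(\log t)$ balls of radius $r$, and have total mass $O(r^q\log t)$.

We bound the mean number of tight pairs using \eqref{e:few}. Let $x$ be good. Group the points $y\in A\cap B(x,\eps r)$ by the least $i\ge0$ with $n\Delta(x,y)\le2^i$. The $i$th group has mass at most $\kappa2^i/n$. Since $p(\lambda-u)\le e^up(\lambda)$, the contribution of the good $x$ is at most
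\[
Cn\int p(nV(x,r))\,\nu(dx)\sum_{i\ge0}\kappa2^ie^{\kappa2^i}p(2^{i-2})\le C\kappa\Lambda(n,r).
\]

For any $x\in A$, connectedness provides $z\in A$ with $|z-x|=r/2$. Then $B(z,r/5)\subset B(x,r)\setminus B(x,\eps r)$, and $V(z,r/5)\ge cV(x,r)$ with $c$ independent of $\eps$ and $w$. So the other $x$ contribute at most
\[
Cn\int_{\{x\text{ not good}\}}nV(x,r)\,p(cnV(x,r))\,\nu(dx).
\]
The part of this over $E(w,r)$ is $O(t\log t\;e^{-cv_0t/2})$, and the rest is $O(ne^{-cwt/2})$. Both tend to zero if $w$ is large, since $t\asymp\log n$.
\end{proof}

\subsection{Medium and large separating sets}

Enumerate the closed boxes with rational vertices as $Q_1,Q_2,\dots$, and fix an integer $j\ge1$. By (A2), the map
\[
x\mapsto\big(\lfloor jr^{-q}\nu(x+rQ_i)\rfloor\big)_{i\le j},\qquad x\in E(j,r),
\]
takes a bounded number of values. Its level sets are definable by (O4). Let $\cE_j(r)$ be the union of those components of level sets that have diameter at most $2r$. By (O1), $\cE_j(r)$ is covered by a number of $r$-balls that is bounded for fixed $j$.

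Put $w_*:=(m+1)/\alpha$. For finite $Y\subset A$ let $H:=\{z\in A:\dist(z,Y)>r/j\}$. Call $Y$ \emph{$(j,r)$-regular} if $H\cap\cE_j(r)=\varnothing$ and
\begin{equation}\label{e:reg}
\nu(H\cap B(x,jr))\le\min\big(V(x,r)+r^q/j,\ w_*r^q\big)\qquad\text{for all }x\in A .
\end{equation}

\begin{lemma}\label{l:reg}
Fix $j$. With probability tending to one, every set $Y$ obtained by deleting at most $2k$ points from the sample is $(j,r)$-regular.
\end{lemma}

\begin{proof}
Cover $\cE_j(r)$ by a bounded number of balls of radius $r/(2j)$ centred in $A$. If $H$ meets one of them, that ball contains at most $2k$ sample points. This has probability tending to zero.

Tile $\R^d$ by cubes of diameter $r/j$. Suppose \eqref{e:reg} fails at $x$, and let $U$ be the union of the cubes meeting $H\cap B(x,jr)$. Then $U\subset B(x,(j+1)r)$, and $U$ contains at most $2k$ sample points. A given $U$ with $\nu(U)\ge br^q$ has this last property with probability at most $r^{\alpha b+o(1)}$.

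There are $O(r^{-m})$ possible sets $U$ in all. So those with $\nu(U)>w_*r^q$ contribute probability at most $r^{1+o(1)}$.

Otherwise $V(x,r)+r^q/j<\nu(U)\le w_*r^q$. Let $a$ be the least multiple of $1/(2j)$ with $x\in E(a,r)$. It has finitely many possible values, and $\nu(U)\ge(a+1/(2j))r^q$. For given $a$ the number of possible $U$ is at most $CN(a,r)\le r^{-\alpha a+o(1)}$, by the definition of $\alpha$. So these sets contribute probability at most $r^{\alpha/(2j)+o(1)}$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{l:giant}
For each $\eps\in(0,1/4]$ there is $j$ with the following property. If $r\le1/j$ and $Y$ is $(j,r)$-regular, then $G(Y,r)$ has a component $\cC$ with more than two vertices such that no two points of $Y\setminus\cC$ are at a distance in $(\eps r,Rr]$.
\end{lemma}

\begin{proof}
Suppose that for every $j$ there is a counterexample $Y_j$, with radius $s_j\le1/j$ and vacant set $H_j$.

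\emph{Step 1: blow-ups.} Let $x_j\in A$ be given for infinitely many $j$. Along a subsequence, $(A-x_j)/s_j$ and $(Y_j-x_j)/s_j$ converge in the sense of Kuratowski to closed sets $\Omega\supset Y$. We claim that $(\Omega,Y)$ satisfies the two conclusions of Lemma \ref{l:line}. If $Y=\Omega$ this is clear, as the connectedness of $A$ excludes lonely points.

Otherwise we may shift the centres $x_j$ by $O(s_j)$ and assume $0\in\Omega\setminus Y$. Then $A\cap B(x_j,\delta s_j)\subset H_j$ for some $\delta\in(0,1)$ and all large $j$. By \eqref{e:reg} and (A2), the measures $\mu_j:=s_j^{-q}\nu(x_j+s_j\,\cdot)$ are uniformly bounded on compact sets. Along a further subsequence they converge vaguely to a measure $\mu$. For $z\in\Omega$ and $s>0$ we have $\mu(B(z,s))\ge v_0s^q$. So $\mu$ has support $\Omega$ and satisfies (a).

For large $j$ the point $x_j$ lies in $E(j,s_j)$. It lies in $H_j$, and hence not in $\cE_j(s_j)$. So for each $s\in(0,1]$ its level set contains a point $x_j+s_jh_j$ with $|h_j|=s$. Then $|\mu_j(Q_i)-\mu_j(h_j+Q_i)|\le1/j$ for $i\le j$. Let $h$ be a limit point of $(h_j)$. Whenever a box $Q$ lies in the interior of a rational box $Q'$, we obtain $\mu(Q)\le\mu(h+Q')$ and $\mu(h+Q)\le\mu(Q')$. Hence $\mu$ is invariant under translation by $h$. The translations preserving $\mu$ thus form a closed subgroup of $\R^d$ that is not discrete. Such a subgroup contains a line $\R e$.

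Let $z\in\Omega$ be the limit of $(z_j-x_j)/s_j$, with $z_j\in A$. By (O2), for $T\ge s$ the part of $A\cap B(z_j,Ts_j)$ within $ss_j$ of $z_j+\R e$ has $\cH^m$-measure at most $CTs^{m-1}s_j^m$. Since $m\ge2$, condition (A3) shows that for large $T$ the component of $A\cap B(z_j,Ts_j)$ containing $z_j$ leaves this tube. A Hausdorff limit of the rescaled components gives (b).

Finally, let $O$ be a bounded open set with closure disjoint from $Y$. For large $j$ we have $A\cap(x_j+s_jO)\subset H_j\cap B(z_j,js_j)$. By \eqref{e:reg},
\[
\mu(O)\le\liminf_j\mu_j(O)\le\limsup_js_j^{-q}V(z_j,s_j)\le\mu(B(z,1)).
\]
This gives \eqref{e:budget}, and Lemma \ref{l:line} proves the claim.

\emph{Step 2: anchors.} Fix an integer $i_0>20^qw_*/v_0$, let $j$ be large, and let $x\in A$. The set $A$ is path connected. Follow a path from $x$ until it first reaches distance $2i_0s_j$ from $x$. For $1\le i\le i_0$ choose $z_i$ on this path with $|z_i-x|=2is_j$, and $z_i'\in A$ with $|z_i'-z_i|=s_j/2$.

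If $z_i$ or $z_i'$ is further than $s_j/10$ from $Y_j$, then $H_j$ has mass at least $v_0(s_j/20)^q$ in $B(z_i,3s_j/5)$. These balls are disjoint, so by \eqref{e:reg} this cannot happen for every $i$. Take an $i$ for which it does not happen, and choose a point of $Y_j$ within $s_j/10$ of $z_i$. Call it the \emph{anchor} of $x$. Another point of $Y_j$ lies at a distance between $0.3s_j$ and $0.7s_j$ from it.

Consequently, if points of $A$ converge in a blow-up to $z\in\Omega$, then along a subsequence their anchors converge to a point of $Y$ that is not lonely and is joined to $z$ by a chain in $\Omega$.

\emph{Step 3: conclusion.} For large $j$, any two points of $A$ within distance $s_j/2$ have anchors in the same component of $G(Y_j,s_j)$. If not, blow up along a sequence of exceptions. The limits of the two anchors are not lonely, and are joined by a chain in $\Omega$. By Step 1 they are joined by a chain in $Y$. This chain is finite and has steps strictly shorter than $1$, so it is a limit of paths in $G(Y_j,s_j)$ joining the anchors, a contradiction.

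As $A$ is connected, all anchors lie in one component $\cC_j$. It comes within $O(s_j)$ of every point of $A$, so it has more than two vertices. Since $Y_j$ is a counterexample, there are $y_j,y_j'\in Y_j\setminus\cC_j$ with $\eps s_j<|y_j-y_j'|\le Rs_j$. In a blow-up they have distinct limits. By Step 1 one of the limits, say that of $y_j$, is not lonely. It is joined to the limit of the anchor of $y_j$ by a chain in $\Omega$, and therefore by a chain in $Y$. So $y_j\in\cC_j$ for infinitely many $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:LM}]
Given $\kappa$, choose $\eps$ by Lemma \ref{l:tight} and then $j$ by Lemma \ref{l:giant}. Outside an event of probability at most $C\kappa+o(1)$, there is no $\eps$-tight pair and the conclusion of Lemma \ref{l:reg} holds. We deduce (i) and (ii) from these two properties. As $\kappa$ is arbitrary, this suffices.

(i) Two $k$-isolated vertices within distance $\eps r$ would form a tight pair in some order. Suppose two are at a distance in $(\eps r,Rr]$. Delete all their neighbours other than the two vertices themselves. At most $2k$ points are deleted, and neither vertex can then lie in $\cC$. This contradicts Lemma \ref{l:giant}.

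(ii) Let $Y$ be the sample with at most $k-1$ points deleted, and let $K\ne\cC$ be a component of $G(Y,r)$. Edges have length at most $r$, and no distance in $K$ lies in $(\eps r,Rr]$. So $K$ has diameter at most $\eps r$.

Suppose $K$ has at least two points. Choose distinct $x,y\in K$ maximising $\Delta(x,y)$, labelled so that $V(x,r)\le V(y,r)$. Then $K\subset D(x,\Delta(x,y))$, and every sample point of $B(x,r)\cup B(y,r)$ outside $K$ is a deleted point. So $(x,y)$ is tight, a contradiction.

Thus each point of $Y\setminus\cC$ is isolated in $G(Y,r)$, and so is $k$-isolated in the graph on the whole sample. By (i), such points are more than $2r$ apart. At radius $L_{n,k}\in[r,2r]$, each of them has $k$ neighbours in the sample, and hence a neighbour in $Y$. That neighbour must lie in $\cC$. So $G(Y,L_{n,k})$ is connected for every such $Y$, and $M_{n,k}=L_{n,k}$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}

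Proposition \ref{p:mean} gives the asymptotics of $a_n$ and the weights $c_i$. By Proposition \ref{p:LM}(i), the hypothesis of Proposition \ref{p:poisson} holds. Hence
\begin{equation}\label{e:Llaw}
\PP[nL_{n,k}^q-a_n\le\beta]=\PP[L_{n,k}\le r_n(\beta)]\to e^{-\lambda(\beta)},\qquad\beta\in\R .
\end{equation}
For any $\beta,\beta'$ we have $2r_n(\beta)\ge r_n(\beta')$ when $n$ is large. So $\PP[L_{n,k}>2r_n(\beta)]\to0$. Proposition \ref{p:LM}(ii) now gives
\[
\limsup_{n\to\infty}\PP[L_{n,k}\ne M_{n,k}]\le e^{-\lambda(\beta)} .
\]
Letting $\beta\to-\infty$ proves \eqref{e:LM}. Together with \eqref{e:Llaw}, this proves \eqref{e:main}. \qed

\section{Proof of Theorem \ref{t:coarse}}

Assume $\alpha=0$. Put $\rho:=n^{-1/q}$ and $s:=\delta\rho$, where $\delta>0$ is fixed and $n$ is large. Let $\mathcal N$ be a maximal subset of $A$ with all distances greater than $s$. By Lemma \ref{l:S}(iii), at most $C(1+w)^C$ of its points lie in $E(w,s)$. Split $\mathcal N$ according to the dyadic size of $V(z,s)/s^q$, and use (A2) and \eqref{e:few}. For $w\ge0$ this gives
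\begin{multline}\label{e:cover}
\sum_{z\in\mathcal N\setminus E(w,s)}\PP[B(z,s/2)\text{ contains at most $k$ sample points}]\\
\le\psi(w,\delta):=C\sum_{i\in\mathbb Z:\ 2^{i+1}>\max(w,v_0)}(1+2^i)^C\,p_{k+1}(c2^i\delta^q).
\end{multline}
We have $\psi(w,\delta)\to0$ as $w\to\infty$ for fixed $\delta$, and $\psi(0,\delta)\to0$ as $\delta\to\infty$.

\emph{Tightness.} With probability at least $1-\psi(0,\delta)$, every point of $A$ has $k+1$ sample points within distance $2s$. As $A$ is connected, this implies $M_{n,k}\le5s$. So $M_{n,k}/\rho$ is tight.

For a lower bound, choose $x\in A$ with $nV(x,\rho)\le C$. The ball $B(x,T\rho)$ contains a sample point with probability at least $1-\exp(-v_0T^q)$. By Lemma \ref{l:thin}, with $\Gamma$ a single point, the mean number of sample points in this ball that have another within distance $u\rho$ is at most $C(T)u^\eta$ for $u\le1$. Letting $u\downarrow0$ and then $T\to\infty$ shows that $\rho/L_{n,k}$ is bounded in probability.

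\emph{Convergence.} Fix $w$ and $\delta$, and let $Z:=E(w,s)^{(s)}$. This set depends definably on $n$, regarded as a real variable. By Lemma \ref{l:S}(iii) and (A2), $n\nu(Z)$ is bounded. Let $X$ be the part of the sample in $Z$.

Define $\tilde M$ as the infimum of those $r$ with the following property: after deleting any $k-1$ or fewer points of $X$, any two remaining points of $(A\setminus Z)\cup X$ are joined by a finite sequence of remaining points with steps at most $r$. Define
\[
\tilde L:=\max_{x\in X}\min\big(\dist(x,A\setminus Z),\,d_k(x)\big),
\]
where $d_k(x)\le\infty$ is the distance from $x$ to its $k$th nearest neighbour in $X$, and $\tilde L=0$ if $X$ is empty.

By \eqref{e:cover}, with probability at least $1-\psi(w,\delta)$ every point of $A\setminus Z$ has $k+1$ sample points within distance $2s$. Any such point can then be replaced by an undeleted sample point within $2s$ of it. Hence on this event
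\begin{equation}\label{e:close}
|L_{n,k}-\tilde L|\le2s,\qquad|M_{n,k}-\tilde M|\le4s .
\end{equation}

The variables $\tilde L$ and $\tilde M$ depend only on the distances among the points of $X$ and the components of $A\setminus Z$. By (O1), for each $i$ they are therefore definable functions of $(n,x_1,\dots,x_i)$ when $X=\{x_1,\dots,x_i\}$. For the Poisson sample,
\[
\PP[\tilde L\le u\rho,\ \tilde M\le u'\rho]=e^{-n\nu(Z)}\sum_{i\ge0}\frac{n^i}{i!}\int_{Z^i}\1\{\tilde L\le u\rho,\ \tilde M\le u'\rho\}\,d\nu^{\otimes i}.
\]
By Lemma \ref{l:int}, $n\nu(Z)$ and each term of the sum converge as $n\to\infty$. The terms are bounded by $C^i/i!$. So $(\tilde L,\tilde M)/\rho$ converges in distribution in $[0,\infty]^2$. The limit is the same for $\cX_n$, because the restrictions of the two samples to $Z$ are within total variation distance $n\nu(Z)^2\to0$.

Now take $\delta$ small and then $w$ large in \eqref{e:close}. It follows that $(L_{n,k},M_{n,k})/\rho$ converges in distribution in $[0,\infty]^2$, with the same limit $(L_\infty,M_\infty)$ for both samples. By the tightness bounds, $0<L_\infty\le M_\infty<\infty$ almost surely.

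\emph{Nondegeneracy.} Take any $\delta$ with $\psi(0,\delta)\le1/2$. Choose $\mathcal N$ to contain a point $x$ with $V(x,s)\le Cs^q$. Partition $A$ into the Voronoi cells of $\mathcal N$; the cell of $z$ contains $A\cap B(z,s/2)$ and lies in $B(z,s)$. Let $U$ be the union of the cells with $0<|z-x|\le10s$. Then $n\nu(U)\le C\delta^q$, so $U$ is free of sample points with probability bounded away from zero.

Conditioning on this event can only increase, stochastically, the number of points in each other cell. By \eqref{e:cover}, with conditional probability at least $1/2$ all the other cells contain at least $k+1$ points. In that case $L_{n,k}\le2s$. But the points in the cell of $x$ are at distance at least $8s$ from the rest of the sample, so $M_{n,k}\ge8s$. Therefore
\[
\PP[L_\infty\le2\delta,\ M_\infty\ge8\delta]>0
\]
for all large $\delta$. This proves the remaining assertions. \qed

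\begin{thebibliography}{99}
\small
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989).
\bibitem{CN} J. Cheeger and A. Naber. Lower bounds on Ricci curvature and quantitative behavior of singular sets. \emph{Invent. Math.} 191 (2013).
\bibitem{CCRS} R. Cluckers, G. Comte, J.-P. Rolin and T. Servi. Mellin transforms of power-constructible functions. \emph{Adv. Math.} (2024); arXiv:2304.04538.
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44 (2000).
\bibitem{DH} H. Dette and N. Henze. The limit distribution of the largest nearest-neighbour link in the unit $d$-cube. \emph{J. Appl. Probab.} 26 (1989).
\bibitem{Det} C. P. Dettmann. Isolation and connectivity in random geometric graphs with self-similar intensity measures. \emph{J. Stat. Phys.} 172 (2018); arXiv:1710.11043.
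\bibitem{vdD2} L. van den Dries. $T$-convexity and tame extensions II. \emph{J. Symbolic Logic} 62 (1997).
\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} 140 (1994).
\bibitem{GI} B. Gupta and S. K. Iyer. Criticality of the exponential rate of decay for the largest nearest-neighbor link in random geometric graphs. \emph{Adv. Appl. Probab.} 42 (2010).
\bibitem{HR} T. Hsing and H. Rootz\'en. Extremes on trees. \emph{Ann. Probab.} 33 (2005).
\bibitem{Mil} C. Miller. Expansions of the real field with power functions. \emph{Ann. Pure Appl. Logic} 68 (1994).
\bibitem{P97} M. D. Penrose. The longest edge of the random minimal spanning tree. \emph{Ann. Appl. Probab.} 7 (1997).
\bibitem{P98} M. D. Penrose. Extremes for the minimal spanning tree on normally distributed points. \emph{Adv. Appl. Probab.} 30 (1998).
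\bibitem{P99} M. D. Penrose. On $k$-connectivity for a geometric random graph. \emph{Random Structures Algorithms} 15 (1999).
\bibitem{Pbook} M. D. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{P18} M. D. Penrose. Inhomogeneous random graphs, isolated vertices, and Poisson approximation. \emph{J. Appl. Probab.} 55 (2018); arXiv:1507.07132.
\bibitem{PY} M. D. Penrose and X. Yang. Fluctuations of the connectivity threshold and largest nearest-neighbour link. arXiv:2406.00647 (2024).
\bibitem{PY2} M. D. Penrose and X. Yang. On the components of random geometric graphs in the dense limit. arXiv:2501.02676 (2025).
\bibitem{PYH} M. D. Penrose, X. Yang and F. Higgs. Largest nearest-neighbour link and connectivity threshold in a polytopal random sample. \emph{J. Appl. Comput. Topol.} 8 (2024).
\bibitem{Ros} M. Rosenlicht. The rank of a Hardy field. \emph{Trans. Amer. Math. Soc.} 280 (1983).
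\bibitem{YC} Y. Yomdin and G. Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.
\end{thebibliography}

\end{document}
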